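\documentclass[a4paper,reqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.3in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{itemsep=0em}
\setlist[enumerate]{label=\normalfont(\alph*)}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheoremstyle{numbered}{1em}{1em}{}{}{\bfseries}{.}{ }{\thmnumber{#2}}
\theoremstyle{numbered}
\newtheorem{Par}[equation]{Paragraph}

\newcommand{\Spc}{\mathbf{Spc}}
\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\Str}{\mathbf{Str}}
\newcommand{\A}{\mathscr A}
\newcommand{\et}{\text{\normalfont\'et}}
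\newcommand{\Pet}{\Pi^{\et}}
\newcommand{\Qbar}{\overline{\mathbf Q}}
\newcommand{\op}{^{\operatorname{op}}}
\newcommand{\cts}{^{\operatorname{cts}}}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Cons}{Cons}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\begin{center}
{\LARGE\textbf{The inverse problem for \'etale homotopy types}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Hochster determined which topological spaces are spectra of rings. This paper solves the corresponding problem for the \'etale homotopy type of schemes without real points, under a countability hypothesis: a sequential limit of $\pi$-finite spaces occurs if and only if it is a cofiltered limit of profinite spaces of finite cohomological dimension. If it is connected and has finite cohomological dimension itself, then it already occurs for a regular Noetherian domain over $\Qbar$. We also realise stratified homotopy types. In particular, every profinite category with finitely many objects and invertible endomorphisms is the stratified fundamental category of an affine scheme.
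\end{abstract}

\section*{Introduction}
Let $X$ be a qcqs scheme. Its \emph{\'etale homotopy type} $\Pet(X)$ is a profinite space, i.e.\ a pro-object in $\pi$-finite spaces \cite{AM}, \cite[Appendix E]{SAG}. It encodes the finite \'etale covers of $X$ and the cohomology of all finite locally constant sheaves. Hochster \cite{Hoc} determined which topological spaces underlie qcqs schemes, and showed that each of them is the spectrum of a ring. We consider the same question for $\Pet(X)$.

Call a profinite space \emph{light} if it is the limit of a tower $\cdots \to F_1 \to F_0$ of $\pi$-finite spaces. For instance, $\Pet(X)$ is light if $X$ is of finite type over a countable ring. Say that $X$ has \emph{no real points} if none of its residue fields can be ordered.

\begin{thm}\label{thm 1}
For a light profinite space $\Pi$, the following are equivalent:
\begin{enumerate}
\item $\Pi \simeq \Pet(X)$ for a qcqs scheme $X$ with no real points;
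\item $\Pi \simeq \Pet(\Spec R)$ for a countable ind-smooth $\Qbar$-algebra $R$;
\item $\Pi$ is a cofiltered limit of profinite spaces of finite cohomological dimension.
\end{enumerate}
\end{thm}

Hochster's rings can rarely be chosen Noetherian. Here the situation is better:

\begin{thm}\label{thm 2}
Let $\Pi$ be a connected light profinite space of cohomological dimension at most $d$, where $d \geq 2$. Then $\Pi \simeq \Pet(\Spec R)$ for a regular Noetherian domain $R \supseteq \Qbar$ of Krull dimension at most $d/2+1$.
\end{thm}

Here are some consequences:
\begin{itemize}
\item If $G$ is a second countable profinite group of finite cohomological dimension, then some regular affine $\Qbar$-scheme is a $K(G,1)$. For the absolute Galois group of a totally imaginary number field, there is one of dimension at most $2$.
\item Every connected variety over $\overline{\mathbf F}_p$ has the \'etale homotopy type of a regular affine scheme of characteristic $0$, including the $p$-primary part.
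\item Condition (c) makes every class of positive degree in $H^*(\Pi,\mathbf F_p)$ nilpotent. It therefore excludes $B(\mathbf Z/p)$, and $\Spec \mathbf R$ shows that the hypothesis on real points is needed.
\end{itemize}

Now let $S$ be a finite poset, and $X \to S$ a stratification with constructible strata. The $S$-constructible sheaves of spaces on $X$ are classified by a profinite $S$-stratified space $\Pet(X,S)$ \cite{BGH}; see \ref{Par stratified}. If the strata are connected, the $S$-constructible sheaves of sets are classified by the category $\Pi_1^{\et}(X,S)$ of fibre functors at one geometric point of each stratum, which is enriched in profinite sets \cite{vDdB}.

\begin{thm}\label{thm 3}\leavevmode
\begin{enumerate}
\item Let $\Pi$ be a category with finitely many objects, enriched in profinite sets, all of whose endomorphisms are invertible. Then $\Pi \simeq \Pi_1^{\et}(X,S)$ for an affine $\mathbf C$-scheme $X$ and a stratification $X \to S$ with connected strata.
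\item Let $\Pi$ be a light profinite $S$-stratified space. If $\Pi$ is a cofiltered limit of profinite $S$-stratified spaces whose strata and links have finite cohomological dimension, then $\Pi \simeq \Pet(X,S)$ for a stratified affine $\mathbf C$-scheme $X$.
\end{enumerate}
\end{thm}

\subsection*{Idea of the proof}
By definition, $\Pi$ is a limit of $\pi$-finite spaces, but these are usually not homotopy types of schemes. Their skeleta are, but a limit of $n$-skeleta has unwanted cohomology in degree $n$. We remove it by approximating $\Pi$ with maps \emph{out of} $\Pi$. Suppose given a ring $R$ and a map $s \colon \Pi \to \Pet(\Spec R)$.
\begin{itemize}
\item If $s$ is not an equivalence, then some locally constant sheaf of $\pi$-finite spaces $E$ on $\Spec R$ has a section over $\Pi$ that does not come from $\Spec R$ (Lemma \ref{Lem criterion}).
\item The total space of $E$ is a higher stack. We approximate it up to any given degree by an affine scheme $Z$, glued from products of algebraic simplices with finite $R$-schemes (Proposition \ref{Prop approximation}).
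\item The hypothesis on cohomological dimension lets us lift $s$ to $Z$ (Lemma \ref{Lem lifting}). We replace $Z$ by its henselian neighbourhood in an affine space over $R$, and repeat.
\end{itemize}
For Theorem \ref{thm 2}, we arrange that prime ideals stay prime at each step, and use purity to discard the primes of large height. For Theorem \ref{thm 3}(b), we run the same argument for diagrams of finite posets, and then pass to rings of semialgebraic functions.

\subsection*{Comparison with earlier work}
To our knowledge, the \'etale homotopy types of schemes had not been characterised before. The closest results are the following.
\begin{itemize}
\item Barwick--Glasman--Haine \cite{BGH} extend Hochster's description of spectral spaces as profinite posets to stratified $\infty$-topoi. We are concerned with the other half of Hochster's theorem, the realisation by rings.
\item It is classical that a finite complex has the homotopy type of a union of affine spaces. Henselising along it gives a regular ring, by Gabber's theorem \cite{Gab}. This only produces finitely presented fundamental groups and finite cohomology groups.
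\item To a field of characteristic $0$ containing all roots of unity, Kucharczyk--Scholze \cite{KS} attach a complex scheme and a compact Hausdorff space whose fundamental group is its absolute Galois group. Their construction is functorial, and ours is not.
\item For varieties there are further restrictions, coming from Hodge theory \cite{Mor} and from finite generation of discrete fundamental groups \cite{ESS}. See \cite{HW} for the $p$-complete realisation problem for smooth varieties. We prove nothing about schemes of finite type.
\end{itemize}
Several of the techniques are borrowed. The tower is a dual form of Quillen's small object argument, and resembles the realisation of finitely dominated spaces as shapes of compacta \cite{EG}. Killing cohomology by finite covers is studied in \cite{Bha}. Limits in which primes stay prime are familiar from constructions of Dedekind domains \cite{Cla}, \cite{Hei}. Lemma \ref{Lem Zariski} is known from the theory of real closed rings \cite{CC}, \cite{Sch}, and Lemma \ref{Lem constructible} is a variant of the comparison between semialgebraic and ordinary cohomology \cite{Del}.

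We do not treat schemes with real points, and we do not know whether Theorem \ref{thm 1} holds without lightness once $R$ is allowed to be uncountable. The condition in Theorem \ref{thm 3}(b) is only claimed to be sufficient.

\section{Towers of profinite spaces}
Write $\Spc$ for the $\infty$-category of spaces, and $\Spc_\pi$ for the full subcategory of truncated spaces with finitely many components and finite homotopy groups. We call a map \emph{$n$-connected} if its fibres are $n$-connected, so $(-1)$-connected means surjective on $\pi_0$. If $g$ and $gf$ are $n$-connected, then $f$ is $(n-1)$-connected.

\begin{Par}
Fix a finite poset $I$, and set $\A = \Fun(I,\Spc_\pi)$. In section 2, the poset $I$ will be a point. Connectivity and truncation in $\A$ are taken objectwise. An object $Y \in \Pro(\A)$ is determined by the left exact functor $\Map(Y,-) \colon \A \to \Spc$, and for $F \in \A$ the functor $\Map(-,F)$ takes cofiltered limits to filtered colimits. We have
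\begin{equation}\label{Eq end}
\Map(Y,F) \simeq \lim_{i \leq j} \Map\big(Y(i),F(j)\big),
\end{equation}
where the limit runs over the finite poset of intervals in $I$. The mapping spaces of $\A$ are $\pi$-finite, and $\A$ has countably many objects up to equivalence. The \emph{completion} of a functor $K \colon I \to \Spc$ is the object $K^\wedge \in \Pro(\A)$ given by $\Map(K,-)$.
\end{Par}

\begin{Def}
An object $Y \in \Pro(\A)$ is \emph{light} if $\Map(Y,F)$ has countably many components and countable homotopy groups for all $F \in \A$. A map $Y' \to Y$ is an \emph{$n$-equivalence} if $\Map(Y,H) \to \Map(Y',H)$ is an equivalence for all $n$-truncated $H \in \A$. We say that $Y$ has \emph{cohomological dimension} at most $d$ if $H^r(Y(i),M) = 0$ for all $i \in I$, all $r > d$, and all local systems $M$ of finite abelian groups on $Y(i)$.
\end{Def}

We will see in \ref{Par enumeration} that this notion of lightness agrees with the one in the introduction.

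\begin{Def}
A \emph{problem} for a map $s \colon \Pi \to Y$ in $\Pro(\A)$ consists of a map $F \to G$ in $\A$ and a point of
\[
\Map(Y,G) \times_{\Map(\Pi,G)} \Map(\Pi,F).
\]
Such a point is a map $Y \to G$ together with a lift $t \colon \Pi \to Y \times_G F$ of $s$. The problem is \emph{solved} if the point comes from $\Map(Y,F)$ up to homotopy.
\end{Def}

Given a factorisation $\Pi \to Y' \to Y$ of $s$, a problem for $s$ induces a problem for $\Pi \to Y'$. The latter is solved if the factorisation comes from a factorisation $\Pi \to Y' \to Y \times_G F$ of $t$.

\begin{Lemma}\label{Lem criterion}
Let $\Pi \to (\cdots \to Y_1 \to Y_0)$ be a map to a tower in $\Pro(\A)$. Suppose that for every $k$, each problem for $\Pi \to Y_k$ is solved for some $\Pi \to Y_l$ with $l \geq k$. Then $\Pi \simeq \lim_k Y_k$.
\end{Lemma}

\begin{proof}
Set $Y = \lim_k Y_k$. Every problem for $\Pi \to Y$ comes from some $Y_k$, hence is solved. Apply this to the diagonal $F \to F^{S^m}$ for $m \geq -1$. We find that $\Map(Y,F) \to \Map(\Pi,F)$ has the right lifting property with respect to each $S^m \to *$, so it is an equivalence.
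\end{proof}

\begin{Par}\label{Par enumeration}
If $\Pi$ and $Y$ are light, there are only countably many problems for $\Pi \to Y$, up to equivalence. Suppose that we are building a tower of light objects under $\Pi$, and that we can solve any one problem for the last term by adding another term. List the problems for each $Y_k$ when it is constructed, and treat the pairs ($k$, position in the list) in diagonal order. The resulting tower has limit $\Pi$ by Lemma \ref{Lem criterion}.

For example, we may start with $Y_0 = *$ and solve a problem by $Y_{k+1} = Y_k \times_G F$. Thus every light object is the limit of a tower in $\A$. The converse is clear.
\end{Par}

\begin{Lemma}\label{Lem base change}
Let $v \colon F \to G$ be a map in $\A$, and let $H \in \A$. There is a map $v_*H \to G$ in $\A$ with
\[
\Map(Y \times_G F,H) \simeq \Map_{/G}(Y,v_*H),
\]
naturally in $Y \to G$, for $Y$ in $\Fun(I,\Spc)$ or in $\Pro(\A)$. In particular, $- \times_G F$ preserves lightness and commutes with completion.
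\end{Lemma}

\begin{proof}
Base change along $v$ has a right adjoint in the $\infty$-topos $\Fun(I,\Spc)$; let $v_*H$ be its value on $F \times H$. A point of $G(i)$ is a map $h^i \to G$ from the corepresentable functor, and the fibre of $(v_*H)(i)$ over it is the $\pi$-finite space $\Map(h^i \times_G F,H)$. So $v_*H \in \A$. The formula for pro-objects follows by taking filtered colimits, and it implies the last statement.
\end{proof}

\begin{Lemma}\label{Lem lifting}
Let $Y \in \Pro(\A)$ have cohomological dimension at most $d$, where $d \geq 2$. There is an integer $n$ such that for every $n$-equivalence $B' \to B$ of light objects, every map $Y \to B$ lifts to $B'$. If $I$ is a point, we may take $n = d+1$.
\end{Lemma}

\begin{proof}
First let $I$ be a point, and let $F \to G$ be an $m$-connected map in $\A$ with $m \geq d-1$. Its Postnikov tower is a finite composition of maps with fibres $K(M,r)$, where $r \geq m+1 \geq 2$. The obstruction to lifting a map from $Y$ through such a stage lies in $H^{r+1}(Y,M) = 0$, and the space of lifts has homotopy groups $\pi_j = H^{r-j}(Y,M)$. Hence $\Map(Y,F) \to \Map(Y,G)$ is $(m-d)$-connected.

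For general $I$, let $h$ be the dimension of the nerve of the index poset in \eqref{Eq end}. A limit over this poset lowers connectivity by at most $h$. So maps from $Y$ lift along all $(d+h-1)$-connected maps in $\A$. We take $n = d+h+1$.

By \ref{Par enumeration}, after reindexing we may write $B' \to B$ as the limit of a map of towers $F_k \to G_k$ in $\A$. Set
\[
G_k' = G_k \times_{\tau_{\leq n}G_k} \tau_{\leq n}F_k.
\]
The hypothesis says that $\lim \tau_{\leq n}F_k \to \lim \tau_{\leq n}G_k$ is an equivalence, so $\lim G_k' \simeq B$. Both $F_k$ and $G_k'$ are $n$-connected over $\tau_{\leq n}F_k$, so $F_k \to G_k'$ is $(n-1)$-connected. It follows that
\[
F_{k+1} \to F_k \times_{G_k'} G_{k+1}'
\]
is $(n-2)$-connected. Thus a map $Y \to \lim G_k'$ can be lifted to the $F_k$ compatibly, one $k$ at a time.
\end{proof}

\begin{Par}\label{Par hypercovering}
Let $K_\bullet$ be a semisimplicial set with an augmentation to a space $E$. Recall that it is a \emph{hypercovering} if for all $m \geq 0$, the map to the matching object over $E$,
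\[
K_m \to \Hom(\partial\Delta^m,K_\bullet) \times_{E^{\partial\Delta^m}} E,
\]
is surjective on $\pi_0$. In that case $|K_\bullet| \simeq E$ \cite[\S A.5]{SAG}. In particular, the map from the $(n+1)$-skeleton $\colim_{m \leq n+1} K_m$ to $E$ is $n$-connected.
\end{Par}

\section{Regular rings}
In this section $I$ is a point. The main results are Theorems \ref{Thm characterisation} and \ref{Thm regular}. We abbreviate $\Pet(\Spec R)$ to $\Pet(R)$, and geometric points have algebraically closed residue fields. We first collect the facts about $\Pet$ that we need.

\begin{Par}\label{Par facts}
For a qcqs scheme $X$ and a $\pi$-finite space $F$, the space $\Map(\Pet(X),F)$ is the space of sections of the constant \'etale sheaf $F$. The functor $\Pet$ preserves cofiltered limits with affine transition maps. Finite covers of $\Pet(X)$ are finite \'etale covers of $X$, and the cohomology of a finite local system on $\Pet(X)$ is its \'etale cohomology.

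Induction on the Postnikov tower of $F$ gives the following criterion, for $n \geq 1$. Suppose that $X' \to X$ induces an equivalence on finite \'etale covers. Suppose also that with finite locally constant coefficients, it induces a bijection on $H^r$ for $r \leq n$ and an injection for $r = n+1$. Then $\Pet(X') \to \Pet(X)$ is an $n$-equivalence. This applies in three cases:
\begin{enumerate}
\item A Zariski bundle of affine spaces over a Noetherian $\mathbf Q$-scheme induces an equivalence on $\Pet$ \cite[Exp.\ XV, \S2]{SGA4}.
\item If $(R,\mathfrak a)$ is a henselian pair, then $\Pet(R/\mathfrak a) \simeq \Pet(R)$ \cite{Gab}, \cite[Tags 09ZS and 09ZI]{Stacks}.
\item If $X$ is a regular Noetherian $\mathbf Q$-scheme and $V \subseteq X$ is closed of codimension greater than $c \geq 1$, then $\Pet(X \setminus V) \to \Pet(X)$ is a $2c$-equivalence. This follows from Zariski--Nagata purity and the vanishing of $H^r_V$ for $r < 2c+2$, a consequence of absolute purity \cite{Fuj}.
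\end{enumerate}
If $X$ is of finite presentation over a countable ring, then it has countably many finitely presented \'etale schemes. So it has countably many finite \'etale covers, and countable cohomology groups with finite locally constant coefficients. The same induction shows that $\Pet(X)$ is light.
\end{Par}

\begin{Par}
Call a map of profinite spaces \emph{finite} if it is a base change of a map of $\pi$-finite spaces. Finite maps are stable under composition, since a map from a cofiltered limit to a $\pi$-finite space is defined at some stage. A finite map $B \to \Pet(X)$ defines a sheaf
\[
E \colon U \mapsto \Map_{/\Pet(X)}\big(\Pet(U),B\big).
\]
The sheaves obtained in this way are the locally constant sheaves with $\pi$-finite stalks \cite[\S E.2]{SAG}, which we call \emph{lisse}.
\end{Par}

\begin{Lemma}\label{Lem descent}
Let $X$ be a Noetherian scheme, and $B \to \Pet(X)$ a finite map with sheaf $E$. Let $(X_j)$ be a diagram of finite $X$-schemes, indexed by a category with finite nerve, and fix a point of $\lim_j \Gamma(X_j,E)$. Suppose that $\colim_j X_j(x) \to E_x$ is $n$-connected for every geometric point $x$ of $X$. Then $\colim_j \Pet(X_j) \to B$ is an $n$-equivalence.
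\end{Lemma}

\begin{proof}
Let $H$ be $\pi$-finite and $n$-truncated. For $U \to X$ \'etale and qcqs, we have a map
\[
\Map\big(\Pet(U) \times_{\Pet(X)} B,H\big) \to \lim_j \Gamma(X_j \times_X U,H).
\]
Both sides are $n$-truncated sheaves in $U$; for the left side, use Lemma \ref{Lem base change}. A finite scheme over a strictly local scheme is a finite disjoint union of strictly local schemes. So the stalk of this map at $x$ is $\Map(E_x,H) \to \Map(\colim_j X_j(x),H)$, which is an equivalence. Now take $U = X$.
\end{proof}

\begin{Lemma}\label{Lem finite cover}
Let $E$ be a lisse sheaf on a Noetherian affine scheme $X$. There is a finite $X$-scheme $Y$ and a section of $E$ over $Y$ such that $Y(x) \to \pi_0(E_x)$ is surjective for every geometric point $x$ of $X$.
\end{Lemma}

\begin{proof}
Treating the irreducible components separately, we may assume that $X$ is integral. Its absolute integral closure $X^+$ is irreducible with strictly henselian local rings, so $\Pet(X^+) \simeq *$. Since $X^+$ is a limit of finite surjective $X$-schemes, $E$ becomes constant on one of them, say on $X'$ with value $F$. Take $Y = X' \times \pi_0(F)$.
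\end{proof}

\begin{Prop}\label{Prop approximation}
Let $X$ be a Noetherian affine $\mathbf Q$-scheme, let $B \to \Pet(X)$ be a finite map, and let $n \geq 1$. There is an affine $X$-scheme $Z$ of finite type and an $n$-equivalence $\Pet(Z) \to B$ over $\Pet(X)$. If $B \to \Pet(X)$ has connected fibres, then $Z \times_X X'$ is connected for every connected $X$-scheme $X'$.
\end{Prop}

\begin{proof}
Let $E$ be the sheaf of $B$. We first construct a semisimplicial finite $X$-scheme $Y_\bullet$ with a compatible system of sections of $E$. Given $Y_0,\ldots,Y_{m-1}$, let $M_m$ be the $m$-th matching object in $X$-schemes, so $M_0 = X$. It is finite over $X$, and the sections already chosen give a section of $E^{\partial\Delta^m}$ over $M_m$. Let $E_m$ be the fibre of $E \to E^{\partial\Delta^m}$ over this section, which is a lisse sheaf on $M_m$. To extend the diagram and the sections to degree $m$ is to give a finite $M_m$-scheme $Y_m$ with a section of $E_m$. We choose these as in Lemma \ref{Lem finite cover}. Then $Y_\bullet(x)$ is a hypercovering of $E_x$ for each geometric point $x$. By \ref{Par hypercovering} and Lemma \ref{Lem descent}, the map
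\begin{equation}\label{Eq skeleton}
\colim_{m \leq n+1} \Pet(Y_m) \to B
\end{equation}
is an $n$-equivalence.

Next we realise the left side by a scheme. Let $D^m = \Spec \mathbf Q[t_0,\ldots,t_m]/(\sum t_i - 1)$ be the algebraic simplex. Its boundary $\partial D^m = V(t_0 \cdots t_m)$ is the colimit of the proper faces in affine schemes, and this remains true after taking the product with $Y_m$. Starting from $Z_{-1} = \varnothing$, we can therefore form pushouts of affine schemes
\[
Z_m = Z_{m-1} \amalg_{Y_m \times \partial D^m} (Y_m \times D^m).
\]
The subscheme $Z_{m-1} \subseteq Z_m$ is closed, with complement $Y_m \times (D^m \setminus \partial D^m)$ \cite{Fer}. By induction, all maps $Y_k \times D^k \to Z_m$ with $k \leq m$ are finite: the attaching map is finite because it is so on each face, and then so is $Z_{m-1} \amalg (Y_m \times D^m) \to Z_m$. The Artin--Tate lemma shows that $Z_m$ is of finite type over $X$. Set $Z = Z_{n+1}$.

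Consider the diagram of finite $Z$-schemes $Y_m \times D^k$, indexed by the injections $[k] \to [m]$ with $m \leq n+1$, whose colimit is the coend. Let $\Omega$ be an algebraically closed field of characteristic $0$. Each point of $D^k(\Omega)$ lies in the interior of a unique face, so $[k] \mapsto D^k(\Omega)$ is a coproduct of corepresentable functors. Hence the colimit of the $Y_m(\Omega) \times D^k(\Omega)$, taken in spaces, is the discrete space
\[
\coprod_{m \leq n+1} Y_m(\Omega) \times (D^m \setminus \partial D^m)(\Omega) = Z(\Omega).
\]
So Lemma \ref{Lem descent} applies on $Z$ to the sheaf $*$, for every degree of connectivity. It shows that $\Pet(Z)$ is the coend of the $\Pet(Y_m \times D^k)$. By \ref{Par facts}(a), this coend is the left side of \eqref{Eq skeleton}. This proves the first statement.

Finally, suppose that the stalks $E_x$ are connected. The fibre $Z_x$ is covered by images of algebraic simplices, which meet as prescribed by the connected semisimplicial set $Y_{\leq n+1}(x)$. So $Z_x$ is connected. A clopen subset of $Z \times_X X'$ is therefore the inverse image of a subset $W \subseteq X'$. The finite surjection $Y_0 \times_X X' \to X'$ factors through $Z \times_X X'$, so $W$ is clopen.
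\end{proof}

\begin{Def}
A ring map $R \to R'$ is \emph{inert} if it is flat and for every prime $\mathfrak p \subseteq R$, the ideal $\mathfrak pR'$ is prime or the unit ideal. Inert maps are stable under composition. If the rings are Noetherian and $\mathfrak pR'$ is prime, then it has the same height as $\mathfrak p$, by flatness.
\end{Def}

\begin{Cor}\label{Cor regular step}
Let $R$ be a countable regular Noetherian $\Qbar$-algebra, let $B \to \Pet(R)$ be a finite map, and let $n \geq 1$. There is a countable regular Noetherian ring $R'$, ind-smooth over $R$, and an $n$-equivalence $\Pet(R') \to B$ over $\Pet(R)$. If $B \to \Pet(R)$ has connected fibres, then $R \to R'$ is inert.
\end{Cor}

\begin{proof}
Embed the scheme $Z$ of Proposition \ref{Prop approximation} in an affine space over $R$, and let $R'$ be the henselisation along $Z$. It is countable and Noetherian \cite[Tag 0AGV]{Stacks}, and it is regular because it is ind-\'etale over a regular ring. We have $\Pet(R') \simeq \Pet(Z)$ by \ref{Par facts}(b).

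Assume that the fibres are connected. Let $\mathfrak p \subseteq R$ be prime, and let $O$ be the normalisation of $R/\mathfrak p$. The ring $R' \otimes_R O$ is integral over $R'$, hence henselian along $Z \times_R \Spec O$, hence connected. It is normal, being ind-smooth over $O$. By flatness, its minimal primes lie in the Noetherian ring $R' \otimes_R \kappa(\mathfrak p)$, so there are finitely many. Thus $R' \otimes_R O$ is a domain, and so is its subring $R'/\mathfrak pR'$.
\end{proof}

The next lemma is Jouanolou's trick \cite{Jou}.

\begin{Lemma}\label{Lem remove}
Let $R$ be a regular Noetherian $\mathbf Q$-algebra, and $\mathfrak p$ a prime of height greater than $c \geq 1$. There is a smooth inert map $R \to R'$ such that $\mathfrak pR' = R'$ and $\Pet(R') \to \Pet(R)$ is a $2c$-equivalence.
\end{Lemma}

\begin{proof}
Write $\mathfrak p = (f_1,\ldots,f_r)$ and take $R' = R[y_1,\ldots,y_r]/(\sum f_iy_i - 1)$. Its spectrum is a bundle of affine spaces over the complement of $V(\mathfrak p)$, so \ref{Par facts}(a) and (c) apply. For a prime $\mathfrak q \subseteq R$, the ring $R'/\mathfrak qR'$ embeds in $R' \otimes_R \kappa(\mathfrak q)$, which is a polynomial ring or zero.
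\end{proof}

\begin{Thm}\label{Thm characterisation}
Conditions {\normalfont(a)}, {\normalfont(b)}, and {\normalfont(c)} of Theorem \ref{thm 1} are equivalent.
\end{Thm}

\begin{proof}
Clearly (b) implies (a). Assume (a), and write $X = \lim X_i$ with affine transition maps and $X_i$ of finite type over $\mathbf Z$ \cite[Tag 01ZA]{Stacks}. On each affine open of $X$, the element $-1$ is a sum of squares \cite[Thm.\ 4.3.7]{BCR}. Finitely many such identities descend to some $X_i$, so we may assume that no $X_i$ has real points. Then each $X_i$ has finite \'etale cohomological dimension \cite[Exp.\ X, \S6]{SGA4}, and $\Pi \simeq \lim \Pet(X_i)$ gives (c).

Assume (c), say $\Pi = \lim_\alpha \Pi_\alpha$. We construct countable regular Noetherian rings $\Qbar = R_0 \to R_1 \to \cdots$ with ind-smooth transition maps, and compatible maps $s_k \colon \Pi \to \Pet(R_k)$, \emph{each of which factors through some $\Pi_\alpha$}.

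Let $t \colon \Pi \to B = \Pet(R_k) \times_G F$ be a problem for $s_k$, and choose a factorisation of $s_k$ through $\Pi_\alpha$. The remaining data of $t$ are a map $\Pi \to F$ and a homotopy between two maps $\Pi \to G$. As $F$ and $G$ are $\pi$-finite, these are defined on some $\Pi_\beta \to \Pi_\alpha$. So $t$ factors through $\Pi_\beta$. Let $n$ be given by Lemma \ref{Lem lifting} for $\Pi_\beta$, and let $R_{k+1}$ be given by Corollary \ref{Cor regular step}. Both $B$ and $\Pet(R_{k+1})$ are light, so $\Pi_\beta \to B$ lifts to $\Pet(R_{k+1})$. The composition $s_{k+1} \colon \Pi \to \Pi_\beta \to \Pet(R_{k+1})$ solves the problem.

By \ref{Par enumeration}, we can arrange that $\Pi \simeq \lim \Pet(R_k) \simeq \Pet(\colim R_k)$. This proves (b).
\end{proof}

\begin{Thm}\label{Thm regular}
Let $\Pi$ be a connected light profinite space of cohomological dimension at most $d \geq 2$, and set $c = \lfloor d/2 \rfloor + 1$. Then $\Pi \simeq \Pet(R)$ for a countable regular Noetherian domain $R \supseteq \Qbar$ of dimension at most $c$.
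\end{Thm}

\begin{proof}
Choose a base point of $\Pi$. We construct countable regular Noetherian domains $\Qbar = R_0 \to R_1 \to \cdots$ with \emph{inert} transition maps, and compatible maps $s_k \colon \Pi \to \Pet(R_k)$ that are \emph{surjective on $\pi_1$}. There are two kinds of steps.

First, let $t \colon \Pi \to B$ be a problem for $s_k$. The space $B$ has finitely many components, and $\pi_1(B) \to \pi_1(\Pet(R_k))$ has finite kernel. Since $s_k$ is surjective on $\pi_1$, the image of $\pi_1(\Pi)$ in $\pi_1(B)$ is open. Let $B' \to B$ be the corresponding connected finite cover, and $t' \colon \Pi \to B'$ the lift of $t$. The map $B' \to \Pet(R_k)$ is finite and surjective on $\pi_1$, so it has connected fibres. Apply Corollary \ref{Cor regular step} to it with $n = d+1$, and lift $t'$ by Lemma \ref{Lem lifting}. This gives an inert map $R_k \to R_{k+1}$ and a map $s_{k+1}$ that solves the problem. It is surjective on $\pi_1$ because $t'$ is.

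Second, let $\mathfrak p \subseteq R_j$ be a prime of height greater than $c$, with $j \leq k$. If $\mathfrak pR_k \neq R_k$, then it is a prime of the same height, and we let $R_{k+1}$ be given by Lemma \ref{Lem remove}. Since $2c \geq d+1$, the map $s_k$ lifts, and the lift is surjective on $\pi_1$.

In both cases $R_{k+1}$ is nonzero and inert over $R_k$, hence a domain. Each $R_j$ has countably many primes, so we may include them in the enumeration of \ref{Par enumeration}. Then $R = \colim R_k$ is a domain with $\Pet(R) \simeq \Pi$, and every prime of any $R_j$ of height greater than $c$ generates the unit ideal of $R$.

Let $\mathfrak P \subseteq R$ be prime, and set $\mathfrak p_k = \mathfrak P \cap R_k$. Then $\mathfrak p_k$ has height at most $c$, and $\mathfrak p_kR_{k+1} \subseteq \mathfrak p_{k+1}$ is a prime of the same height as $\mathfrak p_k$. The heights are therefore eventually constant, and from then on $\mathfrak p_kR_{k+1} = \mathfrak p_{k+1}$. So $\mathfrak P = \mathfrak p_kR$ for large $k$. All primes of $R$ are finitely generated, so $R$ is Noetherian by Cohen's theorem. The local map $(R_k)_{\mathfrak p_k} \to R_{\mathfrak P}$ is flat and its closed fibre is a field. Hence $R_{\mathfrak P}$ is regular of dimension at most $c$.
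\end{proof}

\section{Stratified schemes}
We now attach an affine scheme to every finite poset, in a way that preserves constructible sheaves. Theorem \ref{thm 3} then reduces to statements about posets, and is proved in Theorems \ref{Thm categories} and \ref{Thm stratified}.

Posets carry the topology whose open sets are the upward closed sets. For a space or scheme $X$ stratified by a finite poset $S$, write $\Cons_S(X)$ for the $\infty$-category of (\'etale) sheaves of spaces that are locally constant with $\pi$-finite stalks on each stratum. For a map of finite posets $P \to S$, write $\Fun_S(P,-)$ for the functors that invert all arrows lying in a fibre of $P \to S$.

\begin{Par}
For a finite poset $P$, let $M(P) \subseteq \mathbf R^P$ be its order complex: the set of $x$ with $x_p \geq 0$ and $\sum x_p = 1$ whose support is a chain. Let $A(P)$ be the ring of continuous semialgebraic functions $M(P) \to \mathbf C$, and set $X(P) = \Spec A(P)$. Evaluation gives a continuous map $\varepsilon \colon M(P) \to X(P)$. These constructions are functorial in $P$, and so is the stratification $M(P) \to P$ that sends $x$ to the maximum of its support.
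\end{Par}

\begin{Lemma}\label{Lem Zariski}
The map $U \mapsto \varepsilon^{-1}(U)$ identifies the lattice of quasi-compact opens of $X(P)$ with the lattice of open semialgebraic subsets of $M(P)$. Every \'etale morphism to $X(P)$ is a local isomorphism.
\end{Lemma}

\begin{proof}
Write $A = A(P)$ and $M = M(P)$. By the {\L}ojasiewicz inequality \cite[\S2.6]{BCR}, we have $D(g) \subseteq D(f)$ if and only if $\{g \neq 0\} \subseteq \{f \neq 0\}$ in $M$. Hence $D(f) \cup D(g) = D(|f|^2+|g|^2)$. Every open semialgebraic set is of the form $\{f \neq 0\}$, by taking a distance function. This proves the first statement.

Let $Y = \Spec\,(A[t]/(g))[1/h]$ be standard \'etale, with $g$ monic of degree $e$. We claim that $Y \to X(P)$ has local sections over its image. Fix $e$ pairwise non-proportional $\mathbf R$-linear forms $\lambda$ on $\mathbf C$. Each simple root of a complex polynomial of degree $e$ is separated from all other roots by one of these forms. For $x \in M$, order the roots of $g(x,t)$, with multiplicity, by the value of $\lambda$. Let $U_{\lambda,m}$ be the set of $x$ for which the $m$-th value is taken by a single simple root $t(x)$, and $h(x,t(x)) \neq 0$. These sets are open and semialgebraic, and their union is the inverse image in $M$ of the image of $Y$.

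Write $U_{\lambda,m} = \{f \neq 0\}$. The function $t(x)$ is continuous, semialgebraic, and bounded, so $ft$ extends by zero to an element of $A$. Thus $t \in A[1/f]$. It is a root of $g$, and $h(t)$ is a unit by the first statement. This gives a section over $D(f)$, and these opens cover the image of $Y$, again by the first statement.

Finally, any point $y$ of an \'etale $X(P)$-scheme has a standard \'etale neighbourhood in which $y$ is the only point of its fibre. A local section then passes through $y$, and is an open immersion.
\end{proof}

So \'etale sheaves on $X(P)$ are Zariski sheaves. Constructible subsets of $X(P)$ correspond to semialgebraic subsets of $M(P)$, and in particular the nonempty ones meet $M(P)$. The stratification of $M(P)$ extends uniquely to a stratification $\mu \colon X(P) \to P$ with constructible strata, which is functorial in $P$.

\begin{Lemma}\label{Lem constructible}
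The functor $\mu^* \colon \Fun(P,\Spc_\pi) \to \Cons_P(X(P))$ is an equivalence.
\end{Lemma}

\begin{proof}
We use the following description of sheaves on a finite simplicial complex \cite[Thms.\ A.6.10 and A.9.3]{HA}. The sheaves that are locally constant on open simplices are the functors on the poset of faces, and the sections on the open star of a simplex are the value at that simplex.

The faces of $M(P)$ form the poset $\sd P$ of nonempty chains, so $\Cons_P(M(P)) \simeq \Fun_P(\sd P,\Spc_\pi)$ for the map $\max \colon \sd P \to P$. Let $G$ be such a functor. Its left Kan extension along $\max$ has value at $p$ the colimit of $G$ over the chains in $P_{\leq p}$. The chains containing $p$ are cofinal, they have the least element $\{p\}$, and $G$ inverts all inclusions between them. So the colimit is $G(\{p\})$. It follows that
\begin{equation}\label{Eq polyhedron}
\varepsilon^*\mu^* \colon \Fun(P,\Spc_\pi) \to \Cons_P(M(P))
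\end{equation}
is an equivalence.

We claim that $\mu^*F \to \varepsilon_*\varepsilon^*\mu^*F$ is an equivalence for all $F$. Both sheaves are truncated, so we may check this at a point $\xi \in X(P)$. Given a quasi-compact open neighbourhood $U$ of $\xi$, choose a semialgebraic triangulation of $M(P)$ compatible with $\varepsilon^{-1}(U)$ and with the strata \cite[Thm.\ 9.2.1]{BCR}. The point $\xi$ lies in the constructible set corresponding to one open simplex $\sigma$. The open star of $\sigma$ defines a neighbourhood of $\xi$ inside $U$, and the sections of $\varepsilon^*\mu^*F$ on it are $F(\mu(\xi))$. This proves the claim. Together with \eqref{Eq polyhedron}, it shows that $\mu^*$ is fully faithful.

For $\mathscr F \in \Cons_P(X(P))$, write $\varepsilon^*\mathscr F \simeq \varepsilon^*\mu^*F$. The unit $\mathscr F \to \varepsilon_*\varepsilon^*\mathscr F \simeq \mu^*F$ is an equivalence at the points of $M(P)$, because the open semialgebraic sets form a basis of its topology. The locus where it is not an equivalence is clopen in each stratum, hence constructible. It misses $M(P)$, so it is empty.
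\end{proof}

\begin{Cor}\label{Cor limit}
Let $(P_j)$ be a cofiltered diagram of finite posets over $S$, and set $X = \lim_j X(P_j)$. Then $\Cons_S(X) \simeq \colim_j \Fun_S(P_j,\Spc_\pi)$.
\end{Cor}

\begin{proof}
The sheaf $\mu^*F$ on $X(P_j)$ is locally constant over the points of $S$ if and only if $F \in \Fun_S(P_j,\Spc_\pi)$; for necessity, restrict it to the edges of $M(P_j)$. So $\Cons_S(X(P_j)) \simeq \Fun_S(P_j,\Spc_\pi)$ by Lemma \ref{Lem constructible}.

Constructible sheaves of spaces on a qcqs scheme are the truncated coherent objects of its \'etale $\infty$-topos \cite{BGH}. Hence those on $X$ form the colimit of those on the $X(P_j)$ \cite[\S A.8.3]{SAG}. A trivialisation over a quasi-compact \'etale covering of a stratum also descends to some $j$, so the same holds for $\Cons_S$.
\end{proof}

\begin{Thm}\label{Thm categories}
Let $\Pi$ be a skeletal category with finitely many objects, enriched in profinite sets, all of whose endomorphisms are invertible. Let $S$ be its set of objects, with $s \leq t$ if $\Hom(s,t) \neq \varnothing$. There is an affine $\mathbf C$-scheme $X$ and a stratification $X \to S$ with connected strata such that $\Pi_1^{\et}(X,S) \simeq \Pi$.
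\end{Thm}

\begin{proof}
For a clopen set $U$ of morphisms of $\Pi$, call two parallel morphisms $u, u'$ equivalent if $vuw \in U \Leftrightarrow vu'w \in U$ for all $v, w$. By compactness, this is an open congruence. These congruences separate morphisms, so $\Pi = \lim_j C_j$ for finite quotient categories $C_j$ with object set $S$.

For $C = C_j$, let $P(C)$ be the set of pairs $(\sigma,x)$, where $\sigma \subseteq \{0,1,2\}$ is nonempty and $x \colon \sigma \to C$ is a functor. Order it by restriction. Evaluation at $\max \sigma$ gives a functor $\ell \colon P(C) \to C$, and hence a map $P(C) \to S$. We claim that
\[
\ell^* \colon \Fun(C,\Fin) \to \Fun_S(P(C),\Fin)
\]
is an equivalence. Given $G$ on the right, set $G_m(s) = G(\{m\},s)$. For $m < m'$ and $u \colon s \to t$, we get a map
\[
G_{mm'}(u) \colon G_m(s) \to G(\{m,m'\},u) \cong G_{m'}(t),
\]
which is invertible if $u = \id$. The elements with $\sigma = \{0,1,2\}$ give the relations $G_{12}(v)G_{01}(u) = G_{02}(vu)$. Identify $G_1(s)$ and $G_2(s)$ with $G_0(s)$ using $G_{01}(\id)$ and $G_{02}(\id)$. The relations then say that the three maps $G_{mm'}(u)$ agree and define a functor on $C$. This is an inverse to $\ell^*$.

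Set $X = \lim_j X(P(C_j))$. By Corollary \ref{Cor limit}, the $S$-constructible sheaves of sets on $X$ form the category $\colim_j \Fun(C_j,\Fin)$. The vertices $(\{0\},s)$ define a $\mathbf C$-point of the stratum $X_s$, whose fibre functor is evaluation at $s$. By the Yoneda lemma, the profinite set of maps between the fibre functors at $s$ and $t$ is $\lim_j \Hom_{C_j}(s,t) = \Hom_\Pi(s,t)$.

It remains to see that $X_s$ is connected. The fibre of $P(C_j)$ over $s$ is connected: every element lies above some $(\{m\},s)$, and these are joined by the elements $(\{m,m'\},\id_s)$. The stratum of an order complex over $p$ is star-shaped around the vertex $p$, so the stratum of $M(P(C_j))$ over $s$ is connected. The same then holds for $X(P(C_j))$, and hence for the limit.
\end{proof}

\begin{Par}\label{Par stratified}
Let $\Str_S$ be the $\infty$-category of conservative functors $C \to S$, where $C$ has finitely many objects up to equivalence and $\pi$-finite mapping spaces. A \emph{profinite $S$-stratified space} is an object $\Pi = \lim C_j$ of $\Pro(\Str_S)$. It is \emph{light} if it is the limit of a tower in $\Str_S$. Set $\Fun\cts(\Pi,\Spc_\pi) = \colim_j \Fun(C_j,\Spc_\pi)$. We use two results of \cite{BGH}.

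First, $\Pet(X,S)$ is the unique profinite $S$-stratified space $\Pi$ that admits an equivalence $\Cons_S(X) \simeq \Fun\cts(\Pi,\Spc_\pi)$ compatible with pullback from $S$.

Second, let $I$ be the poset of nonempty chains $\Sigma \subseteq S$ under reverse inclusion, and let $\A = \Fun(I,\Spc_\pi)$. Then the nerve $N \colon \Str_S \to \A$, given by $NC(\Sigma) = \Map_{/S}(\Sigma,C)$, is fully faithful. It extends to pro-objects, and the profinite spaces $N\Pi(\Sigma)$ are the \emph{strata and links} of $\Pi$.
\end{Par}

Write $|P|$ for the classifying space of a poset $P$. For a strict functor $Q$ from $I$ to finite posets, let $J(Q)$ be the poset of pairs $(i,q)$ with $q \in Q(i)$, where $(i,q) \leq (i',q')$ if $i \leq i'$ and the image of $q$ in $Q(i')$ is at most $q'$. The projection $p \colon J(Q) \to I$ is a cocartesian fibration. So the left Kan extension $p_!$ is computed by colimits over the fibres, and $p_!(*) = |Q|$.

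\begin{Lemma}\label{Lem posets}
Let $Q$ be as above, let $F \to G$ be a map in $\A$, and let $|Q| \to G$ be any map. For every $n$, there is a strict map $Q' \to Q$ of functors from $I$ to finite posets, and an $n$-equivalence $|Q'|^\wedge \to |Q|^\wedge \times_G F$ over $|Q|^\wedge$.
\end{Lemma}

\begin{proof}
Set $J = J(Q)$ and $E = |Q| \times_G F$. Let $E' \colon J \to \Spc_\pi$ be the functor of fibres of $E \to |Q|$, i.e.\ the pullback of $p^*E$ along the unit $* \to p^*|Q|$. Since colimits of spaces are universal, $p_!E' \simeq E$.

Every functor $J \to \Spc_\pi$ receives a $(-1)$-connected map from a finite coproduct of corepresentables. Applying this to successive matching objects, we obtain a semisimplicial object $K_\bullet$ in $\Fun(J,\Fin)$ that is objectwise a hypercovering of $E'$. For $j \in J$, consider the category of simplices of $K_\bullet(j)$ of dimension at most $n+1$, and let $V(j)$ be the finite poset of nondegenerate simplices of its nerve. This is the second barycentric subdivision of the $(n+1)$-skeleton, and it is strictly functorial in $j$. By \ref{Par hypercovering}, we get an $n$-connected map $|V| \to E'$.

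Let $Q'(i)$ be the Grothendieck construction of $V$ on the fibre $Q(i) \subseteq J$. It is a finite poset, and $|Q'| \simeq p_!|V|$ \cite{Tho}. Colimits preserve $n$-connected maps, so $|Q'| \to E$ is $n$-connected. Its completion is an $n$-equivalence, and $E^\wedge \simeq |Q|^\wedge \times_G F$ by Lemma \ref{Lem base change}.
\end{proof}

\begin{Thm}\label{Thm stratified}
Let $\Pi = \lim_\alpha \Pi_\alpha$ be a cofiltered limit in $\Pro(\Str_S)$. Assume that $\Pi$ is light and that each $N\Pi_\alpha$ has finite cohomological dimension. Then $\Pi \simeq \Pet(X,S)$ for an affine $\mathbf C$-scheme $X$ with a stratification $X \to S$.
\end{Thm}

\begin{proof}
The object $N\Pi = \lim_\alpha N\Pi_\alpha$ is light, and so is $|Q|^\wedge$ for every $Q$. Starting from $Q_0 = *$, we build a strict tower $(Q_k)$ with compatible maps $N\Pi \to |Q_k|^\wedge$, each of which factors through some $N\Pi_\alpha$. As in the proof of Theorem \ref{Thm characterisation}, a problem for such a map is defined on some $N\Pi_\beta$. Lemmas \ref{Lem posets} and \ref{Lem lifting} then provide $Q_{k+1}$ and a lift that solves it. By \ref{Par enumeration}, we may arrange that $N\Pi \simeq \lim_k |Q_k|^\wedge$.

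Define a finite poset over $S$ by
\[
P_k = \big\{(s,j) \in S \times J(Q_k)\op \ \big|\ s \in p(j)\big\}.
\]
The projection $P_k \to J(Q_k)\op$ is the cocartesian fibration classified by $j \mapsto p(j)$, and inverting its cocartesian arrows gives $\colim_j p(j)$ \cite[Cor.\ 3.3.4.3]{HTT}. These arrows lie over identities of $S$, so they are inverted by any functor over $S$ to an object $C \in \Str_S$. Hence
\[
\Map_{/S}(P_k,C) \simeq \lim_{j \in J(Q_k)} NC(p(j)) \simeq \Map(|Q_k|,NC).
\]
Since $N$ is fully faithful, taking the colimit over $k$ gives
\begin{equation}\label{Eq presentation}
\colim_k \Map_{/S}(P_k,C) \simeq \Map(\Pi,C),
\end{equation}
naturally in $C$.

Let $\mathscr B$ be an $\infty$-category with finitely many objects and $\pi$-finite mapping spaces. Let $C \subseteq \mathscr B \times S$ be the subcategory whose morphisms are the pairs $(u,s \leq t)$ such that $u$ is invertible when $s = t$. Then $C \in \Str_S$, and a functor to $C$ over $S$ is a functor to $\mathscr B$ that inverts the arrows over identities of $S$. So \eqref{Eq presentation} identifies the underlying spaces of $\colim_k \Fun_S(P_k,\mathscr B)$ and $\Fun\cts(\Pi,\mathscr B)$. Applying this to $\Fun([m],\mathscr B)$ for all $m$ identifies the $\infty$-categories themselves. Letting $\mathscr B$ exhaust $\Spc_\pi$, we get
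\[
\colim_k \Fun_S(P_k,\Spc_\pi) \simeq \Fun\cts(\Pi,\Spc_\pi).
\]
This equivalence is induced by a map of pro-objects over $S$, so it is compatible with pullback from $S$. By Corollary \ref{Cor limit}, the left side is $\Cons_S(X)$ for the affine scheme $X = \lim_k X(P_k)$. Thus $\Pi \simeq \Pet(X,S)$ by \ref{Par stratified}.
\end{proof}

\end{document}
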